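\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mod}{\mathrm{Mod}^{r,\phi,N}_{/S_\infty}}
\newcommand{\kbar}{\bar{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\Ast}{\hat{A}_{\mathrm{st}}}
\newcommand{\Tst}{T^{*}_{\mathrm{st},\underline{\pi}}}
\newcommand{\uep}{\underline{\varepsilon}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bZ}{\mathbb{Z}}

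\begin{document}

\title[A short proof of a ramification bound]{A short proof of the ramification bound for torsion semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ with perfect residue field, and let $0\leq r<p-1$. We give a short proof of Hattori's bound for the upper ramification of the Galois representations attached to $p^n$-torsion Breuil modules of weight $r$. Modulo a suitable ideal, an element of a high ramification group is joined to the identity by a polynomial family of ring homomorphisms. The representation is constant along this family because Frobenius multiplies degrees by $p$. The argument also improves the bound slightly when $r,n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a perfect field $k$ of characteristic $p$. Put $W=W(k)$ and $K_0=W[1/p]$, and let $K/K_0$ be a totally ramified extension of finite degree $e$. We choose an algebraic closure $\kbar$ of $K$, with valuation $v_K$ such that $v_K(p)=e$, and put $G_K=\Gal(\kbar/K)$. Ramification groups are numbered as in \cite{F1}, so that $G_K^{(j)}$ is the group $G_K^{j-1}$ of \cite{Se}.

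A conjecture of Fontaine (\cite{F1}) predicts that $G_K^{(j)}$ acts trivially, for $j>e(n+r/(p-1))$, on the $r$-th \'etale cohomology modulo $p^n$ of a proper smooth variety with good reduction. The case $e=1$, $r<p-1$ is due to Fontaine (\cite{F2}) and Abrashkin (\cite{Ab1}, \cite{Ab2}). In the semi-stable case, Breuil found a bound for $e=n=1$ under a transversality hypothesis (see \cite[Proposition 9.2.2.2]{BM}). Hattori then treated every $e$ and $n$. His theorem concerns Breuil's category $\Mod$ and the functor $\Tst$ to $G_K$-modules, which we recall in Section \ref{breuil}. The purpose of this paper is to give a short proof of it.

\begin{thm}[{\cite[Theorem 1.1]{Ha}}]\label{main}
Let $0\leq r<p-1$ and $n\geq 1$ be integers, and put
\[
u(K,r,n)=\begin{cases}
0 & (r=0),\\
1+e(n+\frac{1}{p-1}) & (r=1),\\
1-\frac{1}{p^n}+e(n+\frac{r}{p-1}) & (1<r<p-1).
\end{cases}
\]
If $\cM\in\Mod$ is killed by $p^n$ and $j>u(K,r,n)$, then $G_K^{(j)}$ acts trivially on $\Tst(\cM)$.
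\end{thm}

Hattori derives from this a bound for the different, and the same bounds for quotients of lattices in semi-stable representations and for certain \'etale cohomology groups (\cite[Corollaries 1.2 and 1.3]{Ha}). Those deductions need only the statement of the theorem, and we do not repeat them. One further estimate in our proof gives the following refinement, which is stronger than the theorem when $n\geq 2$.

\begin{prop}\label{refine}
For $1<r<p-1$, Theorem \ref{main} remains true with $1-\frac{1}{p}+e(n+\frac{r}{p-1})$ in place of $u(K,r,n)$.
\end{prop}

The proof in \cite{Ha} descends $\cM$ to a smaller coefficient ring, using the classification by Kisin modules. It then identifies the representation with the solutions of a system of equations in a quotient of a Witt ring, and lifts these solutions to characteristic zero. Finally it counts them over varying fields, in order to verify Fontaine's property $(P_j)$ (\cite{F1}, \cite{Yo}). For quotients of lattices, Caruso--Liu (\cite{CL}) and Caruso (\cite{Ca}) obtained bounds for all $r$ by combining Fontaine's criterion with $(\phi,\hat{G})$-modules or $(\phi,\tau)$-modules. \v{C}oupek (\cite{Co}) applies the same strategy to Wach modules. Abrashkin's second proof in the Fontaine--Laffaille case (\cite{Ab2}) uses the field of norms and an auxiliary ramified extension of it.

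None of these steps is needed here: we show directly that each $g\in G_K^{(j)}$ fixes each element of $\Tst(\cM)$. Such an element is determined by a solution of an equation $x=\phi_r(x)C$ in $\Acrys/p^n$ (Section \ref{breuil}). If $L/K$ is finite Galois and $\cO_L=\cO_K[z]$, then $z\mapsto z+t(g(z)-z)$ is a ring homomorphism modulo elements of valuation at least $j$ (Section \ref{homotopy}). It turns $x$ into an approximate solution $x(t)$ joining $x$ to $g(x)$. Since $\phi_r$ multiplies the exponents of $t$ by $p$, the non-constant terms of $x(t)$ are negligible, and this forces $g(x)=x$ (Section \ref{rigidity}). We use only the formula for the Herbrand function and basic properties of Witt vectors, divided powers and period rings.

Several ingredients have earlier sources. The line from $z$ to $g(z)$ is an algebraic form of the description of ramification groups by connected components of unions of discs, due to Abbes--Saito (\cite{AS}; see also \cite{De}, \cite{F1}). The ideal $\fJ$ of negligible elements, and the nilpotence of $\phi_r$ on it, come from Abrashkin's method (\cite{Ab1}) as used in \cite{Ha}. The estimate \eqref{root} and Lemma \ref{witt} are analogues of \cite[Lemmas 5.8 and 4.6]{Ha}. All of these are proved below. Our contribution is Proposition \ref{rigid}, which replaces the descent, the lifting and the counting.

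\section{Filtered $(\phi_r,N)$-modules and period rings}\label{breuil}

This section recalls the definitions (\cite{Br}, \cite{F3}) and extracts the equation that we shall study. The integers $r$ and $n$ are as in Theorem \ref{main}. Divided powers are written $\gamma_i$ and are always compatible with those on $pW$.

Choose a uniformizer $\pi=\pi_0$ of $K$ and elements $\pi_i\in\kbar$ with $\pi_{i+1}^p=\pi_i$. Put $K_n=K(\pi_n)$. Let $E(u)\in W[u]$ be the minimal polynomial of $\pi$, and let $S$ be the $p$-adically completed divided power envelope of $W[u]$ along $(E(u))$. It carries the divided power filtration, the Frobenius $\phi$ with $\phi(u)=u^p$, the maps $\phi_i=p^{-i}\phi$ on $\Fil^iS$ for $i\leq p-1$, and the derivation $N=-u\,d/du$.

A filtered $(\phi_r,N)$-module is an $S$-module $\cM$ with a submodule $\Fil^r\cM\supseteq\Fil^rS\cdot\cM$, a $\phi$-semilinear map $\phi_r:\Fil^r\cM\to\cM$ and a derivation $N:\cM\to\cM$ over that of $S$. These data satisfy compatibilities (\cite[Section 2]{Ha}) which play no role below. A sequence is exact if it is exact on the modules and on their $\Fil^r$. The category $\Mod$ consists of the successive extensions of objects that are finite free over $S/pS$ and generated by the image of $\phi_r$.

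For an algebraic extension $L/K$ put $\tO_L=\cO_L/p\cO_L$. Let $R=\varprojlim\tO_{\kbar}$, the limit being taken along the $p$-th power map. An element $a\in R$ is the same as a sequence $(a^{(i)})_{i\geq0}$ in the completion $\cO_{\mathbb{C}}$ of $\cO_{\kbar}$ with $(a^{(i+1)})^p=a^{(i)}$. The ring $R$ is a perfect valuation ring for $v_R(a)=v_K(a^{(0)})$. It contains its residue field $\bar{k}$, and we write $m_R$ for its maximal ideal. Put $\upi=(\pi_i)$, and let $\uep=(\zeta_{p^i})$ be a system of primitive $p^i$-th roots of unity. Then $v_R(\upi)=1$ and $v_R(\uep-1)=ep/(p-1)$.

We make $W(R)$ a $W[u]$-algebra by $u\mapsto[\upi]$. The kernel of the map $\theta:W(R)\to\cO_{\mathbb{C}}$, $[a]\mapsto a^{(0)}$, is generated by $E([\upi])$. The ring $\Acrys$ is the $p$-adically completed divided power envelope of $W(R)$ along this kernel, so it is an $S$-algebra. The ring $\Ast$ is the $p$-adic completion of the divided power polynomial ring $\Acrys\langle X\rangle$, and is an $S$-algebra by $u\mapsto[\upi]/(1+X)$. Both rings have a divided power filtration, a Frobenius $\phi$, a map $\phi_r=p^{-r}\phi$ on $\Fil^r$, and a compatible action of $G_K$. On $\Ast$ there is also an $\Acrys$-linear derivation $N$, and we have
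\[
\phi(X)=(1+X)^p-1,\quad N(X)=1+X,\quad g(1+X)=[g(\upi)/\upi](1+X).
\]
The action of $G_K$ on $\Ast$ is $S$-linear.

Put $A=\Acrys/p^n\Acrys$, so that $\Ast/p^n\Ast=A\langle X\rangle$. The functor $\Tst$ is given by the morphisms to $\Ast\otimes_WK_0/W$. For $\cM$ killed by $p^n$, this means
\[
\Tst(\cM)=\Hom_{S,\Fil^r,\phi_r,N}(\cM,A\langle X\rangle).
\]
The constant term map $A\langle X\rangle\to A$ is $S$-linear and respects $\Fil^r$ and $\phi_r$. We need three more standard facts.

\begin{lem}\label{std}
\begin{enumerate}
\item The natural map $S\otimes_{W[u]}W_n(R)\to A$ is an isomorphism, and $\Fil^rA=\Fil^rS\cdot A$.
\item For $c\in m_R$, the element $[c]$ is nilpotent in $A$.
\item The constant term map is $G_{K_n}$-equivariant, and $G_{K_n}$ acts $S$-linearly on $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $W_n(R)$ is flat over $W_n(k)[u]$, since both are flat over $\bZ/p^n\bZ$ and $R$ is torsion free over $k[u]$. Divided power envelopes commute with reduction modulo $p^n$ and with flat base change (\cite[3.20, 3.21]{BO}), which gives the isomorphism. Both ideals are generated by the $\gamma_i(E(u))$ with $i\geq r$.

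(2) We have $u^{ep}\equiv E(u)^p\equiv0 \bmod pS$, and $\upi$ divides a power of $c$.

(3) For $g\in G_{K_n}$ we have $g(\upi)/\upi=\eta^{p^n}$ with $\eta^{(0)}=1$. Thus
\[
[g(\upi)/\upi]-1=\sum_{i\geq1}i!\binom{p^n}{i}\gamma_i([\eta]-1)\in p^n\Fil^1\Acrys.
\]
Hence $g(X)-X\in p^n\Fil^1\Ast$, and $g$ fixes every $\gamma_i(X)$ modulo $p^n$. This proves the first assertion. The second follows, since $g$ is $S$-linear on $A\langle X\rangle$.
\end{proof}

Let $\cM\in\Mod$ be killed by $p^n$. The property of being generated by finitely many elements of the image of $\phi_r$ is stable under extensions. Hence there is a row vector $\alpha=(\alpha_1,\ldots,\alpha_d)$ in $\Fil^r\cM$ such that the $\phi_r(\alpha_i)$ generate $\cM$. We fix $C\in M_d(S)$ with $\alpha=\phi_r(\alpha)C$, and consider the equation
\begin{equation}\label{eq}
x=\phi_r(x)C,\qquad x\in(\Fil^rA)^d.
\end{equation}
Its solutions form a group, on which $G_{K_n}$ acts by Lemma \ref{std} (3). The next lemma is essentially the easy half of \cite[Lemme 2.3.1.1]{Br}.

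\begin{lem}\label{embed}
There is a $G_{K_n}$-equivariant injection of $\Tst(\cM)$ into the group of solutions of \eqref{eq}.
\end{lem}

\begin{proof}
Write $f\in\Tst(\cM)$ as $f=\sum_if_i\gamma_i(X)$ with $f_i:\cM\to A$. Then $f_0(\alpha)$ solves \eqref{eq}, and $f\mapsto f_0(\alpha)$ is additive and $G_{K_n}$-equivariant. If $f_0(\alpha)=0$, then $f_0$ kills the generators $\phi_r(\alpha_i)$, so $f_0=0$. The relation $f\circ N=N\circ f$ reads $f_{i+1}=f_i\circ N-if_i$. Hence $f=0$.
\end{proof}

\section{Homotopies attached to ramification groups}\label{homotopy}

In this section and the next we assume $r\geq1$. Put
\[
\fb=\{a\in\cO_{\kbar}\mid v_K(a)>er/(p-1)\},\qquad B=\cO_{\kbar}/\fb.
\]
Since $r<p-1$, we have $p\in\fb$. The valuation of a polynomial will mean the least valuation of its coefficients. By Gauss's lemma it is additive on products.

Let $L$ be a finite Galois extension of $K$ containing $K_n$, and let $g\in G_K$. A \emph{homotopy for $(L,g)$} is an $\cO_K$-algebra homomorphism $h:\tO_L\to B[t]$ such that
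\[
h(a)|_{t=0}=a,\qquad h(a)|_{t=1}=g(a)\qquad\text{in }B
\]
for every $a\in\tO_L$.

\begin{prop}\label{path}
If $j>er/(p-1)$ and $g\in G_K^{(j)}$, then there is a homotopy $h$ for $(L,g)$. Moreover, $h(\pi_n)$ has a lift $y\in\cO_L[t]$ with $y(1)=g(\pi_n)$ and
\begin{equation}\label{root}
v_K(y-\pi_n)\geq j-(1-p^{-n}+ne).
\end{equation}
\end{prop}

\begin{proof}
As $k$ is perfect, we can write $\cO_L=\cO_K[z]$. Let $F\in\cO_K[Z]$ be the minimal polynomial of $z$, and put $G=\Gal(L/K)$. With $i_G(\tau)=e(L/K)v_K(\tau(z)-z)$, the Herbrand function is given by
\[
\varphi_{L/K}(s)+1=\frac{1}{e(L/K)}\sum_{\tau\in G}\min\{i_G(\tau),s+1\}
\]
(\cite[IV, \S3, Lemme 3]{Se}). The image of $g$ lies in $G^{j-1}$, which means that $\varphi_{L/K}(i_G(g)-1)+1\geq j$. Put $z_t=z+t(g(z)-z)$. From $F(z_t)=\prod_\tau(z_t-\tau(z))$ we get
\[
v_K(F(z_t))=\sum_{\tau\in G}\min\{v_K(\tau(z)-z),\,v_K(g(z)-z)\}\geq j.
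\]
So $z\mapsto z_t$ defines a homotopy $h$.

Write $\pi_n=Q(z)$ with $Q\in\cO_K[Z]$, and put $y=Q(z_t)$. Then $y(0)=\pi_n$ and $y(1)=g(\pi_n)$. Since $F$ divides $Q^{p^n}-\pi$ in $\cO_K[Z]$, we have $v_K(y^{p^n}-\pi)\geq j$. On the other hand, $y^{p^n}-\pi=(y-\pi_n)q$, where $q\in\cO_L[t]$ has constant term $p^n\pi_n^{p^n-1}$. Thus $v_K(q)\leq 1-p^{-n}+ne$, and \eqref{root} follows.
\end{proof}

\begin{cor}\label{linear}
If $j>u(K,r,n)$ and $g\in G_K^{(j)}$, then $g\in G_{K_n}$, and for every $L$ as above there is an $\cO_{K_n}$-linear homotopy for $(L,g)$.
\end{cor}

\begin{proof}
Since $e/(p-1)>p^{-n}$, the two formulas for $u(K,r,n)$ with $r\geq1$ combine into
\[
u(K,r,n)=(1-p^{-n}+ne)+\max\Bigl\{\frac{1}{p^n}+\frac{e}{p-1},\ \frac{er}{p-1}\Bigr\}.
\]
By \eqref{root}, $v_K(y-\pi_n)$ exceeds both terms of the maximum. The difference of two distinct conjugates of $\pi_n$ has valuation at most the first term, so setting $t=1$ gives $g(\pi_n)=\pi_n$. The second term gives $h(\pi_n)=\pi_n$ in $B[t]$, and $\cO_{K_n}=\cO_K[\pi_n]$.
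\end{proof}

\section{Rigidity of the Frobenius equation}\label{rigidity}

We now show that a homotopy cannot move a solution of \eqref{eq}. Put $\mu=[\uep]-1$ and
\[
\fJ=\bigcup_{c\in m_R}\mu^r[c]W_n(R),\qquad J=\fJ A=\bigcup_{c\in m_R}\mu^r[c]A.
\]
These are unions of chains of ideals, hence ideals.

\begin{lem}\label{nilp}
We have $J\subseteq\Fil^rA$ and $\phi_r(J)\subseteq J$. The only solution of \eqref{eq} in $J^d$ is zero.
\end{lem}

\begin{proof}
The elements $\mu$ and $\xi=\sum_{i=0}^{p-1}[\uep^{1/p}]^i$ lie in $\Ker(\theta)$, and $\phi(\mu)=\mu\phi(\xi)$. Hence $\mu^r\in\Fil^rA$, and for $a\in A$ we have
\[
\phi_r(\mu^r[c]a)=\mu^r[c]^p\phi_1(\xi)^r\phi(a).
\]
This proves the two inclusions. A solution in $J^d$ lies in $\mu^r[c]A^d$ for some $c\in m_R$. By \eqref{eq} it then lies in $\mu^r[c]^{p^i}A^d$ for every $i$, so it is zero by Lemma \ref{std} (2).
\end{proof}

The map $R\to\tO_{\kbar}$, $a\mapsto a^{(n)}\bmod p$, is a $G_K$-equivariant surjective ring homomorphism. It sends $k$ onto $k$ and $\upi$ to $\pi_n$. Through it we regard $W_n(\tO_L)$, for $L\supseteq K_n$, and $W_n(B)$ as $W[u]$-algebras. In particular, $u$ acts on them by $[\pi_n]$.

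Let $P=R[t^{1/p^\infty}]$ be the perfect ring of finite sums $\sum_ma_mt^m$, where $a_m\in R$ and $m\in\bZ[1/p]_{\geq0}$. We extend $v_R$ to $P$ as for polynomials. The ring $P$ surjects onto $\bar{P}=B[t^{1/p^\infty}]$. Writing $T^m$ for the Teichm\"uller lift of $t^m$, we have
\[
W_n(P)=\bigoplus_mW_n(R)\,T^m,\qquad \phi(T^m)=T^{pm}.
\]
Indeed, the natural map from the direct sum to $W_n(P)$ is a map of flat $\bZ/p^n\bZ$-modules which is bijective modulo $p$. Put $\beta=erp/(p-1)$.

\begin{lem}\label{witt}
\begin{enumerate}
\item If $0\leq i<n$ and $w\in P$ satisfies $v_R(w)>(n-i)\beta$, then $p^i[w]\in\fJ W_n(P)$.
\item The kernel of $W_n(P)\to W_n(\bar{P})$ is contained in $\fJ W_n(P)$. In particular, the kernel of $W_n(R)\to W_n(B)$ is contained in $\fJ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $\omega=(\uep-1)^r$ has valuation $\beta$, so $w\in\omega^{n-i}cP$ for some $c\in m_R$. Since $[\omega]\equiv\mu^r\bmod p$ and $p^n=0$, we have $p^i[\omega]^{n-i}\in\mu^rW_n(R)$.

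(2) An element of the kernel has the form $(w_0,\ldots,w_{n-1})=\sum_ip^i[w_i^{1/p^i}]$ with $v_R(w_i)>p^ner/(p-1)=p^{n-1}\beta$. As $p^{n-1-i}\geq n-i$, part (1) applies to each term.
\end{proof}

By this lemma, a homotopy $h$ induces a ring homomorphism
\[
h_*:W_n(\tO_L)\xrightarrow{W_n(h)}W_n(\bar{P})\longrightarrow W_n(P)/\fJ W_n(P)=\bigoplus_m(W_n(R)/\fJ)\,T^m.
\]
It is $W$-linear, and it is $W[u]$-linear if $h$ is $\cO_{K_n}$-linear.

\begin{prop}\label{rigid}
Let $g\in G_{K_n}$. Suppose that for every finite Galois extension $L/K$ containing $K_n$ there is a homotopy $h$ for $(L,g)$ such that $h_*$ is $W[u]$-linear. Then $g$ fixes every solution $x$ of \eqref{eq}.
\end{prop}

\begin{proof}
All tensor products are over $W[u]$. By Lemma \ref{std} (1), we can write $x$ as a finite sum $\sum_ls_la_l$ with $s_l\in\Fil^rS$ and $a_l\in W_n(R)^d$. Then \eqref{eq} becomes the identity
\begin{equation}\label{tensor}
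\sum_ls_l\otimes a_l=\Bigl(\sum_l\phi_r(s_l)\otimes\phi(a_l)\Bigr)C
\end{equation}
in $(S\otimes W_n(R))^d$. Let $\bar{a}_l$ be the image of $a_l$ in $W_n(\tO_{\kbar})^d$. The functor $S\otimes W_n(-)$ commutes with filtered direct limits. So we can choose $L$ such that the $\bar{a}_l$ lie in $W_n(\tO_L)^d$ and satisfy \eqref{tensor} in $(S\otimes W_n(\tO_L))^d$. Take $h$ as in the hypothesis for this $L$.

Lift $W_n(h)(\bar{a}_l)\in W_n(\bar{P})^d$ to $b_l=\sum_mb_{l,m}T^m\in W_n(P)^d$, and put
\[
x_m=\sum_ls_lb_{l,m}\in(\Fil^rA)^d.
\]
Only finitely many $x_m$ are non-zero. The vectors $h_*(\bar{a}_l)$ and $h_*(\phi(\bar{a}_l))$ are the classes of $b_l$ and $\phi(b_l)$. Therefore, applying the map
\[
1\otimes h_*:S\otimes W_n(\tO_L)\to\bigoplus_m(A/J)\,T^m
\]
to the identity \eqref{tensor} for the $\bar{a}_l$, we find $\sum_mx_mT^m\equiv\sum_m\phi_r(x_m)C\,T^{pm}$. In other words,
\[
x_{pm}\equiv\phi_r(x_m)C \mod J\qquad\text{for all }m.
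\]
By Lemma \ref{nilp}, $x_m\in J^d$ thus implies $x_{pm}\in J^d$. If $m>0$, then $x_{m/p^i}=0$ for large $i$. It follows that $x_m\in J^d$ for every $m>0$.

Now send all the $t^m$ with $m>0$ to $0$, or all of them to $1$. By the definition of a homotopy, $b_{l,0}$ has the same image in $W_n(B)^d$ as $a_l$, and $\sum_mb_{l,m}$ has the same image as $g(a_l)$. Lemma \ref{witt} (2) gives $g(a_l)-a_l\equiv\sum_{m>0}b_{l,m}\bmod\fJ$. Since $g$ is $S$-linear on $A$, we obtain
\[
g(x)-x=\sum_ls_l(g(a_l)-a_l)\equiv\sum_{m>0}x_m\equiv0\mod J.
\]
But $g(x)-x$ is a solution of \eqref{eq}, so it is zero by Lemma \ref{nilp}.
\end{proof}

\section{Ramification bound}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\in G_K^{(j)}$ with $j>u(K,r,n)$. If $r\geq1$, then $g$ satisfies the hypotheses of Proposition \ref{rigid} by Corollary \ref{linear}. Hence it acts trivially on $\Tst(\cM)$ by Lemma \ref{embed}.

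Suppose that $r=0$. Then $g$ lies in the inertia group. Let $I$ be the kernel of the constant term map. Lemma \ref{std} (1) gives
\[
A\langle X\rangle=S\cdot W_n(\bar{k})+S\cdot W_n(m_R)+I.
\]
We have $\phi(X)=pY$ with $Y\in I$, and $\phi(\gamma_i(X))=p^i\gamma_i(Y)$, so $\phi(I)\subseteq pI$. Together with Lemma \ref{std} (2), this shows that each element of the last two summands is killed by a power of $\phi$. For $f\in\Tst(\cM)$ and every $i\geq 1$ we have
\[
f(\alpha)=\phi(f(\alpha))C=\phi^i(f(\alpha))\,\phi^{i-1}(C)\cdots\phi(C)C.
\]
Taking $i$ large, we see that $f(\alpha)$ has entries in $S\cdot W_n(\bar{k})$, which $g$ fixes pointwise. Since $f(\alpha)$ determines $f$, the element $g$ fixes $f$.
\end{proof}

The refinement comes from the fact that $h_*$ can be $W[u]$-linear even when $h$ moves $\pi_n$.

\begin{proof}[Proof of Proposition \ref{refine}]
Let $r\geq2$, $j>1-1/p+e(n+r/(p-1))$ and $g\in G_K^{(j)}$. Then $j>u(K,1,n)$, so $g\in G_{K_n}$ by Corollary \ref{linear} for $r=1$. Given $L$, take $h$ and $y$ as in Proposition \ref{path}. By Proposition \ref{rigid} and Lemma \ref{embed}, it is enough to show that $h_*([\pi_n])$ is the class of $[\upi]$.

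By \eqref{root} we have $v_K(y/\pi_n-1)>(\beta-1)/p>0$. Hence $h(\pi_n)$ lifts to $\upi(1+w)\in P$ with $v_R(w)>p^{n-1}(\beta-1)$. The Witt components of $[1+w]-1$ lie in $wP$. Therefore
\[
[\upi(1+w)]-[\upi]=\sum_{i=0}^{n-1}p^i[\upi w_i],\qquad v_R(w_i)>p^{n-1-i}(\beta-1).
\]
Put $l=n-1-i$. Since $p\geq3$ and $\beta\geq2$, we have
\[
v_R(\upi w_i)>1+(1+2l)(\beta-1)\geq(l+1)\beta=(n-i)\beta.
\]
By Lemma \ref{witt} (1), every term of the sum lies in $\fJ W_n(P)$, as required.
\end{proof}

\begin{rmk}
For $r=1$ the bound is attained by the $p^n$-torsion of the Tate curve with parameter $\pi$, as noted in \cite{Ha}. We make no claim that the bound of Proposition \ref{refine} is optimal.
\end{rmk}

\end{document}
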